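\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Balance and joinings of quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duvenhage and Snyman showed that two state preserving quantum Markov
semigroups are in balance exactly when the completely positive map of the
coupling intertwines them. We prove that this happens exactly when the
intertwining comes from a joint dynamics: a third quantum Markov semigroup
containing the first as a subsystem and the second as a corner, or
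equivalently a reversible stationary system joining dilations of the first
and of the dual of the second. Time may be discrete or continuous, and nothing
is assumed about the generators. The map also lifts to the minimal dilations
if one of the algebras is injective, and in discrete time this property
characterizes injectivity. Examples show that several natural strengthenings
are false.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Balance was introduced by Duvenhage and Snyman \cite{DS} as a way to compare
two quantum Markov semigroups $\alpha$ and $\beta$, on von Neumann algebras
$A$ and $B$, through a coupling $\omega$ of their invariant states. It extends
conditions from quantum detailed balance, and it underlies the theory of
transport between open systems in \cite{DSS}. The main result of \cite{DS},
Theorem 4.1 there, is that balance is equivalent to
$E_{\omega}\circ\alpha_{t}=\beta_{t}\circ E_{\omega}$, where
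$E_{\omega}:A\rightarrow B$ is the unital completely positive (u.c.p.) map
determined by $\omega$.

For $\ast$-automorphisms this says that $\omega$ is a joining, so that the two
systems are parts of one larger system; see \cite{D} and \cite{BCM}. For
irreversible dynamics, neither the definition of balance nor this
characterization provides a joint dynamics. Which common structure balance
expresses, how to interpret it physically, and how to treat joinings of
irreversible systems, are questions raised in \cite[Section 8]{DS}.

Our main result, Theorem \ref{main}, shows that a joint dynamics always
exists. Balance holds if and only if there is a third quantum Markov semigroup
with $\alpha$ as a subsystem and $\beta$ as a corner, such that $E_{\omega}$
is the inclusion followed by the compression. This is in turn equivalent to
$\omega$ being the time zero state of what we call a causal joining. That is a
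reversible stationary system in which $A$ follows a Markov process forward in
time, and $B'$ follows the dual process backward in time, with the future of
the first commuting with the past of the second. The theorem holds for all
systems, in discrete and in continuous time. The first of these equivalences
does not even require invariant states.

The closest earlier results known to us are the following. For classical
Markov chains, an intertwining is realized by a joint chain. This is due to
Diaconis and Fill \cite{DF} in discrete time and to Fill \cite{F} for jump
processes, and is related to the criterion of Rogers and Pitman \cite{RP}.
Diffusions are treated in \cite{BPS} under regularity assumptions. Our theorem
is an analogue of these results rather than a generalization, since our joint
algebra need not be abelian when $A$ and $B$ are. In the noncommutative case,
Gohm and Skeide \cite{GS} extend a single state preserving u.c.p. map to the
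algebra of all bounded operators while preserving the cyclic vector state,
which corresponds to $B=\mathbb{C}$ and discrete time here. Couplings of a
quantum Markov chain with its commutant are studied in \cite{KS}. Prunaru
\cite{Pr} lifts fixed points, rather than intertwining maps, to dilations.

Section \ref{secDef} contains the definitions and the known results that we
use.

In Section \ref{secAdm} we construct a semigroup of operators on a bimodule
containing the cyclic representation of $\omega$. For a single time step we
use a partial isometry between two Stinespring spaces, as Solel \cite{So} does
for commuting maps. The passage to continuous time is the main difficulty.
There we approximate by dyadic steps, an idea used for contraction semigroups
by Ptak \cite{Pt}, and then cut the limit down to a part on which the algebras
act normally and the semigroup is continuous.

Section \ref{secSt} turns this semigroup into a quantum Markov semigroup,
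refining partitions in the manner of \cite{BS} and \cite{MS}. The outcome is a
Stinespring theorem for intertwining maps. The main theorem follows in Section
\ref{secMain}.

One may hope that $E_{\omega}$ always lifts to the minimal dilations of
$\alpha$ and $\beta$, as in the commutant lifting theorem for contractions
\cite{SF}. Section \ref{secLift} proves this when $A$ or $B$ is injective, and
shows that it fails in general.

The examples in Section \ref{secEx} rule out three further strengthenings, and
the last section states what we have not settled.

\section{The definition of a causal joining}\label{secDef}

Here we recall balance and minimal dilations, and define the two kinds of
joint dynamics.

The time set $\T$ is either $\{0,1,2,\ldots\}$ or $[0,\infty)$. Inner products
are linear in the second variable. For linear maps $\phi$ and $\psi$ between
C*-algebras, $\phi\leq\psi$ means that $\psi-\phi$ is completely positive.

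\begin{definition}
A \emph{quantum Markov semigroup} (QMS) on a von Neumann algebra $A$ is a
semigroup $\alpha=(\alpha_{t})_{t\in\T}$ of normal u.c.p. maps on $A$, with
$\alpha_{0}=\id_{A}$ and $t\mapsto\alpha_{t}(a)$ $\sigma$-weakly continuous
for every $a\in A$. A \emph{system} $\mathbf{A}=(A,\alpha,\mu)$ is a QMS
together with a faithful normal invariant state $\mu$.
\end{definition}

Let $\beta$ be a QMS on $B$, and let $\nu$ be a faithful normal state with
\begin{equation}
\nu(\beta_{t}(b))\leq e^{t}\nu(b)\quad\text{for all }b\geq0,\ t\in\T.
\label{sub}
\end{equation}
Represent $B$ on the Hilbert space $G_{\nu}$ of $\nu$, with cyclic and
separating vector $\Lambda_{\nu}$. The \emph{dual} of $\beta$ consists of the
maps $\beta_{t}'$ on the commutant $B'$ given by
\begin{equation}
\langle\Lambda_{\nu},b\beta_{t}'(b')\Lambda_{\nu}\rangle
=\langle\Lambda_{\nu},\beta_{t}(b)b'\Lambda_{\nu}\rangle. \label{dual}
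\end{equation}
These maps exist, since for $b'\geq0$ the right side is a positive functional
of $b$ dominated by $e^{t}\|b'\|\nu$. Putting $b=b_{1}^{\ast}b_{2}$, one sees
that they form a $\sigma$-weakly continuous semigroup of normal completely
positive maps, with $\beta_{t}'(1)\leq e^{t}$. If $\nu$ is invariant, they are
unital and this is the usual dual; see \cite{AC} and \cite[Section 2]{DS}. We
write $\nu'=\langle\Lambda_{\nu},(\cdot)\Lambda_{\nu}\rangle$ on $B'$.

\begin{definition}
Let $\mathbf{A}=(A,\alpha,\mu)$ and $\mathbf{B}=(B,\beta,\nu)$ be systems. A
\emph{coupling} of $\mu$ and $\nu$ is a state $\omega$ on the algebraic tensor
product $A\odot B'$ with marginals $\mu$ and $\nu'$. The systems are in
\emph{balance} with respect to $\omega$, written $\mathbf{A}\omega\mathbf{B}$,
if
\begin{equation}
\omega(\alpha_{t}(a)\otimes b')=\omega(a\otimes\beta_{t}'(b')) \label{bal}
\end{equation}
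for all $a\in A$, $b'\in B'$ and $t\in\T$.
\end{definition}

\begin{theorem}[{\cite[Section 3 and Theorem 4.1]{DS}}]
\label{DSthm}The formula
\begin{equation}
\omega(a\otimes b')=\langle\Lambda_{\nu},E(a)b'\Lambda_{\nu}\rangle
\label{omE}
\end{equation}
gives a bijection between the couplings $\omega$ and the normal u.c.p. maps
$E=E_{\omega}:A\rightarrow B$ with $\nu\circ E=\mu$. Furthermore,
$\mathbf{A}\omega\mathbf{B}$ if and only if
$E_{\omega}\circ\alpha_{t}=\beta_{t}\circ E_{\omega}$ for all $t$.
\end{theorem}

We call a map $\Phi:C\rightarrow B$ between von Neumann algebras a
\emph{compression} if it has the form $c\mapsto qcq$, for a projection
$q\in C$, followed by a $\ast$-isomorphism of $qCq$ onto $B$.

\begin{definition}
A \emph{common extension} of two QMSs $\alpha$ on $A$ and $\beta$ on $B$
consists of a QMS $\gamma$ on a von Neumann algebra $C$, an injective normal
unital $\ast$-homomorphism $\Pi:A\rightarrow C$ and a compression
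$\Phi:C\rightarrow B$, such that
\[
\gamma_{t}\circ\Pi=\Pi\circ\alpha_{t}\quad\text{and}\quad
\Phi\circ\gamma_{t}=\beta_{t}\circ\Phi
\]
for all $t$. We say that it \emph{implements} the map $\Phi\circ\Pi$.
\end{definition}

\begin{definition}
\label{cj}Consider a strongly continuous unitary group $W$ on a Hilbert space
$\mathcal{H}$, indexed by $\T-\T$ and fixing a unit vector $\Omega$. Let
$j:A\rightarrow B(\mathcal{H})$ and $k:B'\rightarrow B(\mathcal{H})$ be normal
$\ast$-homomorphisms, not necessarily unital, and set
$j_{t}=W_{t}j(\cdot)W_{t}^{\ast}$ and $k_{t}=W_{t}k(\cdot)W_{t}^{\ast}$. This
is a \emph{causal joining} of the systems $\mathbf{A}$ and $\mathbf{B}$ if:

(i) $j(1)j_{t}(a)j(1)=j(\alpha_{t}(a))$ and
$k(1)k_{-t}(b')k(1)=k(\beta_{t}'(b'))$ for all $t\in\T$;

(ii) $j_{t}(A)$ commutes with $k_{s}(B')$ whenever $s\leq t$;

(iii) $\langle\Omega,j(\cdot)\Omega\rangle=\mu$ and
$\langle\Omega,k(\cdot)\Omega\rangle=\nu'$.

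\noindent Its \emph{coupling} is given by
$\omega(a\otimes b')=\langle\Omega,j(a)k(b')\Omega\rangle$.
\end{definition}

By (iii), $j(1)\Omega=k(1)\Omega=\Omega$, so $\omega$ is indeed a coupling.
Condition (i) says that $(j_{t})$ and $(k_{-t})$ are weak Markov flows, in the
sense of Bhat and Parthasarathy \cite{BP}, for $\alpha$ and $\beta'$. A
joining of two automorphic systems gives a causal joining on its cyclic
representation, with $j$ and $k$ unital.

We need one more known result. It is due to Bhat \cite{B} for type I factors.
For the general case see \cite{BS} and \cite{MS}, and for continuity also
\cite{MSh}.

\begin{theorem}
\label{dil}Let $\alpha$ be a QMS on $A\subset B(H)$. There are a Hilbert space
$\tilde{H}\supset H$, a von Neumann algebra $\tilde{A}$ on $\tilde{H}$
containing the projection $p$ onto $H$, with $p\tilde{A}p=A$, and a QMS
$\tilde{\alpha}$ of $\ast$-endomorphisms of $\tilde{A}$ with the following
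properties. Firstly, $p\tilde{\alpha}_{t}(x)p=\alpha_{t}(pxp)$ for all
$x\in\tilde{A}$. Secondly, the projections $p_{t}=\tilde{\alpha}_{t}(p)$
increase to $1$, and $p_{t}\tilde{H}$ is the closed span of the vectors
\begin{equation}
\tilde{\alpha}_{t_{1}}(a_{1})\cdots\tilde{\alpha}_{t_{n}}(a_{n})h,\qquad
t\geq t_{1}\geq\cdots\geq t_{n}\geq0,\ a_{i}\in A,\ h\in H. \label{words}
\end{equation}
\end{theorem}

The triple $(\tilde{A},\tilde{\alpha},p)$ is the \emph{minimal dilation} of
$\alpha$. Up to isomorphism it is unique and independent of the representation
of $A$. Note that $p$ has central support $1$.

\section{Couplings and admissible operators}\label{secAdm}

In this section we work at Hilbert space level, without invariant states. We
fix QMSs $\alpha$ on $A$ and $\beta$ on $B$, a faithful normal state $\nu$
satisfying (\ref{sub}), and a normal u.c.p. map $E:A\rightarrow B$. Let
$\omega$ be the state on $A\odot B'$ defined by Eq. (\ref{omE}).

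By a \emph{bimodule} we mean a Hilbert space $K$ with commuting unital
representations $\pi$ of $A$ and $\rho$ of $B'$, which we usually omit from
the notation. It is \emph{normal} if both representations are. By Eq.
(\ref{omE}), the cyclic representation $(H_{\omega},\Omega_{\omega})$ of
$\omega$ is a normal bimodule. We set
\[
C_{K}:=\rho(B')'\supset\pi(A).
\]

For $t\in\T$, let $A\otimes_{t}K$ and $B'\otimes_{t}K$ be the Hilbert spaces
obtained from the algebraic tensor products with the inner products
\begin{align*}
\langle a_{1}\otimes x,a_{2}\otimes y\rangle
&=\langle x,\alpha_{t}(a_{1}^{\ast}a_{2})y\rangle,\\
\langle b_{1}'\otimes x,b_{2}'\otimes y\rangle
&=\langle x,\beta_{t}'(b_{1}'^{\ast}b_{2}')y\rangle.
\end{align*}
Both are bimodules: the algebra named in the notation acts on the first
factor, and the other algebra acts on $K$. Moreover, $c\mapsto1\otimes c$ is a
normal representation of $C_{K}$ on $B'\otimes_{t}K$.

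\begin{definition}
An operator $T\in B(K)$ is \emph{$t$-admissible} if
\begin{equation}
\Big|\sum_{i,l}\langle y_{i},b_{l}'Ta_{i}^{\ast}x_{l}\rangle\Big|
\leq\Big\|\sum_{i}a_{i}\otimes y_{i}\Big\|_{A\otimes_{t}K}
\Big\|\sum_{l}b_{l}'\otimes x_{l}\Big\|_{B'\otimes_{t}K} \label{adm}
\end{equation}
for all finite families $a_{i}\in A$, $b_{l}'\in B'$ and $x_{l},y_{i}\in K$.
An \emph{admissible semigroup} for $\omega$ consists of a normal bimodule $K$,
a vector $\Omega\in K$ with
$\langle\Omega,ab'\Omega\rangle=\omega(a\otimes b')$, and a strongly
continuous semigroup $(T_{t})_{t\in\T}$ on $K$ such that each $T_{t}$ is
$t$-admissible and fixes $\Omega$.
\end{definition}

Taking single terms in (\ref{adm}) gives $\|T\|\leq e^{t/2}$ and
\begin{equation}
\|b'Tx\|^{2}\leq\langle x,\beta_{t}'(b'^{\ast}b')x\rangle,\qquad
\|aT^{\ast}y\|^{2}\leq e^{t}\langle y,\alpha_{t}(a^{\ast}a)y\rangle.
\label{single}
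\end{equation}
The inequality (\ref{adm}) is convenient for taking limits. For other purposes
we use two reformulations.

\begin{proposition}
\label{reform}For $T\in B(K)$ the following are equivalent:

(a) $T$ is $t$-admissible.

(b) There is a contractive bimodule map
$w:B'\otimes_{t}K\rightarrow A\otimes_{t}K$ with
$\langle1\otimes y,w(1\otimes x)\rangle=\langle y,Tx\rangle$ for all
$x,y\in K$.

(c) The formula $R_{T}(b'\otimes x)=b'Tx$ defines a contraction
$R_{T}:B'\otimes_{t}K\rightarrow K$, and the normal completely positive map
\[
\Gamma_{T}:C_{K}\rightarrow C_{K}:c\mapsto R_{T}(1\otimes c)R_{T}^{\ast}
\]
satisfies $\Gamma_{T}\circ\pi\leq\pi\circ\alpha_{t}$.
\end{proposition}

\begin{proof}
Condition (a) says that there is a contraction $w$ with
\begin{equation}
\langle a\otimes y,w(b'\otimes x)\rangle=\langle y,b'Ta^{\ast}x\rangle.
\label{w}
\end{equation}
This formula shows that $w$ is a bimodule map. Conversely, for a bimodule map
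it follows from the case $a=b'=1$. So (a) and (b) are equivalent.

With a single term $a_{1}=1$, the inequality (\ref{adm}) says that $R_{T}$ is
a contraction. Assume this. Since $R_{T}$ intertwines the actions of $B'$, the
map $\Gamma_{T}$ takes values in $C_{K}$. The sum on the left of (\ref{adm})
is
\[
\Big\langle\sum_{i}(1\otimes a_{i})R_{T}^{\ast}y_{i},
\sum_{l}b_{l}'\otimes x_{l}\Big\rangle,
\]
so (a) is equivalent to
\[
\sum_{i,m}\langle y_{i},\Gamma_{T}(\pi(a_{i}^{\ast}a_{m}))y_{m}\rangle
\leq\sum_{i,m}\langle y_{i},\alpha_{t}(a_{i}^{\ast}a_{m})y_{m}\rangle
\]
for all finite families. This is the inequality in (c).
\end{proof}

\begin{proposition}
\label{prod}If $S$ is $s$-admissible and $T$ is $t$-admissible, then $ST$ is
$(s+t)$-admissible and $\Gamma_{ST}\leq\Gamma_{S}\circ\Gamma_{T}$.
\end{proposition}

\begin{proof}
The formula $J(b'\otimes x)=b'\otimes(1\otimes x)$ defines an isometry
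\[
J:B'\otimes_{s+t}K\rightarrow B'\otimes_{s}(B'\otimes_{t}K),
\]
which intertwines the actions of $C_{K}$ on the last factors. As $R_{T}$ is a
$B'$-module map, $R:=R_{S}(1\otimes R_{T})$ is a well-defined contraction, and
$R_{ST}=RJ$. Now
\[
\Gamma_{S}\circ\Gamma_{T}(c)-\Gamma_{ST}(c)
=R(1-JJ^{\ast})(1\otimes1\otimes c)(1-JJ^{\ast})R^{\ast}
\]
is completely positive in $c$. Consequently
\[
\Gamma_{ST}\circ\pi\leq\Gamma_{S}\circ\Gamma_{T}\circ\pi
\leq\Gamma_{S}\circ\pi\circ\alpha_{t}\leq\pi\circ\alpha_{s+t},
\]
and Proposition \ref{reform} applies.
\end{proof}

\begin{proposition}
\label{step}If $E\circ\alpha_{t}=\beta_{t}\circ E$, then there is a
$t$-admissible operator on $H_{\omega}$ which fixes $\Omega_{\omega}$.
\end{proposition}

\begin{proof}
By Eqs. (\ref{dual}) and (\ref{omE}), Eq. (\ref{bal}) holds. Its two sides are
the states on $A\odot B'$ given by the vectors $1\otimes\Omega_{\omega}$ in
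$A\otimes_{t}H_{\omega}$ and in $B'\otimes_{t}H_{\omega}$. These vectors
therefore generate isomorphic bimodules. Extending the isomorphism by zero, we
obtain a contractive bimodule map $w$ with
$w(1\otimes\Omega_{\omega})=1\otimes\Omega_{\omega}$. The operator $T$ which
it defines in Proposition \ref{reform}(b) fixes $\Omega_{\omega}$.
\end{proof}

The operators obtained in this way for different times need not form a
semigroup. The next theorem overcomes this.

\begin{theorem}
\label{semi}If $E\circ\alpha_{t}=\beta_{t}\circ E$ for all $t$, then there is
an admissible semigroup for $\omega$. If time is discrete, or $A$ and $B$ are
finite dimensional, we can take $K=H_{\omega}$.
\end{theorem}

\begin{proof}
In discrete time, take the powers of the operator given by Proposition
\ref{step} for $t=1$. For continuous time we proceed in three steps. Until the
end of the proof, $s$ and $t$ are dyadic rationals.

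\emph{A semigroup on the ultrapower.} Let $V_{n}$ be a $2^{-n}$-admissible
operator on $H_{\omega}$ fixing $\Omega_{\omega}$. Let $K_{1}$ be the Hilbert
space ultrapower of $H_{\omega}$ along a free ultrafilter on $\mathbb{N}$. It
is a bimodule, in general not normal, and it contains $H_{\omega}$ as the
constant sequences. Write $\Omega$ for $\Omega_{\omega}$. For all large $n$
the number $2^{n}t$ is an integer, and then $V_{n}^{2^{n}t}$ is $t$-admissible
by Proposition \ref{prod}. Let $X_{t}\in B(K_{1})$ be the ultraproduct of
these operators. Then $X_{0}=1$, $X_{s+t}=X_{s}X_{t}$ and
$X_{t}\Omega=\Omega$. Since (\ref{adm}) passes to the limit, $X_{t}$ is
$t$-admissible.

\emph{The normal part.} The vectors $x\in K_{1}$ for which
$\langle x,\pi(\cdot)x\rangle$ is normal form the range of a central
projection $P_{A}$ of $\pi(A)''$; see \cite[Section III.2]{T}. Define $P_{B}$
in the same way for $\rho$. These projections commute with each other and with
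both actions. So with $P=P_{A}P_{B}$, the space $K_{2}=PK_{1}$ is a normal
bimodule containing $\Omega$. A positive functional dominated by a normal one
is normal, so (\ref{single}) gives
\[
X_{t}P_{B}=P_{B}X_{t}P_{B}\quad\text{and}\quad P_{A}X_{t}=P_{A}X_{t}P_{A}.
\]
In other words, $K_{2}$ is semi-invariant in the sense of Sarason. We have
\[
PX_{s}PX_{t}P=P_{B}(P_{A}X_{s}P_{A})(P_{B}X_{t}P_{B})P_{A}=PX_{s+t}P.
\]
Hence $T_{t}:=PX_{t}|_{K_{2}}$ is a semigroup fixing $\Omega$. It is clear
from (\ref{adm}) that $T_{t}$ is $t$-admissible.

\emph{The continuous part.} Let
\[
K=\{x\in K_{2}:\|T_{t}x-x\|\rightarrow0\text{ as }t\rightarrow0\}.
\]
This is a closed subspace which contains $\Omega$ and is invariant under every
$T_{t}$. As $\|T_{t}\|\leq e^{t/2}$, a vector $x\in K_{2}$ lies in $K$ if and
only if $\langle x,T_{t}x\rangle\rightarrow\|x\|^{2}$. We show that $K$ is a
bimodule. Fix $x\in K$, let $w_{t}$ correspond to $T_{t}$ as in Eq. (\ref{w}),
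and put
\[
\varepsilon_{t}^{2}=(1+e^{t})\|x\|^{2}-2\re\langle x,T_{t}x\rangle,
\]
which tends to $0$. Expanding the norms gives
\[
\|w_{t}(1\otimes x)-1\otimes x\|\leq\varepsilon_{t}\quad\text{and}\quad
\|w_{t}^{\ast}(1\otimes x)-1\otimes x\|\leq\varepsilon_{t}.
\]
Pair the first vector with $a^{\ast}\otimes y$ and the second with
$b'\otimes y$, where $y\in K_{2}$. By Eq. (\ref{w}),
\begin{equation}
\begin{split}
|\langle y,T_{t}ax\rangle-\langle y,\alpha_{t}(a)x\rangle|
&\leq\varepsilon_{t}\|a\|\|y\|,\\
|\langle x,b'T_{t}y\rangle-\langle x,\beta_{t}'(b')y\rangle|
&\leq\varepsilon_{t}e^{t/2}\|b'\|\|y\|.
\end{split}
\label{est}
\end{equation}
Since $K_{2}$ is normal, $\alpha_{t}(a)\rightarrow a$ and
$\beta_{t}'(b')\rightarrow b'$ weakly on $K_{2}$. Taking $y=ax$ in the first
inequality and $y=b'^{\ast}x$ in the second, we obtain $ax\in K$ and
$b'^{\ast}x\in K$.

For $x\in K$ the map $t\mapsto T_{t}x$ is uniformly continuous on bounded sets
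of dyadic rationals. Thus $T_{t}|_{K}$ extends to a strongly continuous
semigroup indexed by $[0,\infty)$. Both sides of (\ref{adm}) are continuous in
$t$, because $K$ is normal, so we have an admissible semigroup.

Finally, $H_{\omega}\subset K\subset K_{1}$, and $K_{1}=H_{\omega}$ in finite
dimensions.
\end{proof}

\section{A Stinespring theorem for intertwining maps}\label{secSt}

We now return from operators to completely positive maps, keeping the notation
of the previous section.

\begin{proposition}
\label{ext}Given an admissible semigroup for $\omega$ on $K$, there is a
common extension of $\alpha$ and $\beta$ on $C=C_{K}\oplus A$ which implements
$E$.
\end{proposition}

\begin{proof}
Define an isometry $u:G_{\nu}\rightarrow K$ by $ub'\Lambda_{\nu}=b'\Omega$. It
intertwines the actions of $B'$. Hence $uu^{\ast}\in C_{K}$, and
$\Phi_{0}(c):=u^{\ast}cu$ is a compression of $C_{K}$ onto $B$. By Eq.
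(\ref{omE}), $\Phi_{0}\circ\pi=E$.

Write $R_{t}=R_{T_{t}}$ and $\Gamma_{t}=\Gamma_{T_{t}}$. Eq. (\ref{dual})
gives $\|b'\otimes\Omega\|=\|b'\Omega\|$. Since the contraction $R_{t}$ maps
$b'\otimes\Omega$ to $b'\Omega$, it follows that
$R_{t}^{\ast}b'\Omega=b'\otimes\Omega$. Therefore
\begin{align*}
\langle b_{1}'\Omega,\Gamma_{t}(c)b_{2}'\Omega\rangle
&=\langle\Omega,\beta_{t}'(b_{1}'^{\ast}b_{2}')c\Omega\rangle
=\langle\Lambda_{\nu},\Phi_{0}(c)\beta_{t}'(b_{1}'^{\ast}b_{2}')
\Lambda_{\nu}\rangle\\
&=\langle b_{1}'\Lambda_{\nu},\beta_{t}(\Phi_{0}(c))b_{2}'\Lambda_{\nu}\rangle,
\end{align*}
that is, $\Phi_{0}\circ\Gamma_{t}=\beta_{t}\circ\Phi_{0}$.

To a partition of $[0,t]$ into consecutive intervals of lengths
$t_{1},\ldots,t_{n}\in\T$ we assign the completely positive contraction
$\Gamma_{t_{1}}\circ\cdots\circ\Gamma_{t_{n}}$. By Proposition \ref{prod},
these maps increase under refinement. They therefore converge pointwise
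$\sigma$-weakly to a normal completely positive contraction $\gamma_{t}^{0}$
on $C_{K}$, with $\gamma_{0}^{0}=\id$. The partitions of $[0,s+t]$ containing
$s$ are cofinal, and all the maps are normal, so
$\gamma_{s+t}^{0}=\gamma_{s}^{0}\circ\gamma_{t}^{0}$. The properties of
$\Gamma_{t}$ pass to the compositions and to the limit, giving
\begin{equation}
\gamma_{t}^{0}\circ\pi\leq\pi\circ\alpha_{t}\quad\text{and}\quad
\Phi_{0}\circ\gamma_{t}^{0}=\beta_{t}\circ\Phi_{0}. \label{g0}
\end{equation}

Next we check continuity when $\T=[0,\infty)$. The operator
$I_{t}:x\mapsto1\otimes x$ from $K$ to $B'\otimes_{t}K$ has norm at most
$e^{t/2}$, and satisfies $I_{t}c=(1\otimes c)I_{t}$ and $R_{t}I_{t}=T_{t}$.
For $c\geq0$ we thus have $I_{t}cI_{t}^{\ast}\leq e^{t}(1\otimes c)$, hence
$T_{t}cT_{t}^{\ast}\leq e^{t}\Gamma_{t}(c)\leq e^{t}\gamma_{t}^{0}(c)$. For
$0\leq c\leq1$, applying this to $c$ and to $1-c$ gives
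\[
e^{-t}T_{t}cT_{t}^{\ast}\leq\gamma_{t}^{0}(c)
\leq1-e^{-t}T_{t}(1-c)T_{t}^{\ast}.
\]
As $t\rightarrow0$ we have $T_{t}^{\ast}x\rightarrow x$, so
$\langle x,\gamma_{t}^{0}(c)x\rangle\rightarrow\langle x,cx\rangle$ uniformly
in such $c$. The vector functionals span a dense subspace of the predual of
$C_{K}$, so the predual semigroup of $\gamma^{0}$ is strongly continuous.

It remains to make the semigroup unital. Put
$\Delta_{t}=\pi\circ\alpha_{t}-\gamma_{t}^{0}\circ\pi$, which is completely
positive by (\ref{g0}), and define normal u.c.p. maps on $C_{K}\oplus A$ by
\[
\gamma_{t}(c,a)=(\gamma_{t}^{0}(c)+\Delta_{t}(a),\alpha_{t}(a)).
\]
The linear bijection $(c,a)\mapsto(c-\pi(a),a)$ transforms $\gamma_{t}$ into
$\gamma_{t}^{0}\oplus\alpha_{t}$, so $\gamma$ is a QMS. Let
$\Pi(a)=(\pi(a),a)$ and $\Phi(c,a)=\Phi_{0}(c)$. Then
$\gamma_{t}\circ\Pi=\Pi\circ\alpha_{t}$ and $\Phi\circ\Pi=E$, and $\Phi$ is a
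compression. By (\ref{g0}), the completely positive map
$\Phi_{0}\circ\Delta_{t}$ vanishes at $1$, and hence everywhere. So
$\Phi\circ\gamma_{t}=\beta_{t}\circ\Phi$.
\end{proof}

Stinespring's theorem writes a u.c.p. map as a homomorphism followed by a
compression. We can now do this compatibly with the dynamics.

\begin{theorem}
\label{stine}Let $\alpha$ and $\beta$ be QMSs on von Neumann algebras $A$ and
$B$, with $B$ $\sigma$-finite. A normal u.c.p. map $E:A\rightarrow B$
satisfies $E\circ\alpha_{t}=\beta_{t}\circ E$ for all $t$ if and only if it is
implemented by a common extension of $\alpha$ and $\beta$.
\end{theorem}

\begin{proof}
An implemented map is a composition of two intertwining maps. Conversely, take
a faithful normal state $\nu_{0}$ on $B$ and put
$\nu=\int_{0}^{\infty}e^{-t}\nu_{0}\circ\beta_{t}\,dt$, or the corresponding
normalized sum in discrete time. This is a faithful normal state satisfying
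(\ref{sub}). Now apply Theorem \ref{semi} and Proposition \ref{ext}.
\end{proof}

\begin{remark}
We may replace $K$ by its smallest closed subspace which contains $\Omega$ and
is invariant under $A$, $B'$ and all $T_{t}$. So if $A$ and $B$ have separable
preduals, $C$ can be chosen to have one as well.
\end{remark}

\section{A characterization of balance}\label{secMain}

With invariant states, a common extension can be made reversible. This leads
to our main result.

\begin{theorem}
\label{main}Let $\mathbf{A}$ and $\mathbf{B}$ be systems, in discrete or
continuous time, and let $\omega$ be a coupling of $\mu$ and $\nu$. The
following are equivalent:

(a) $\mathbf{A}\omega\mathbf{B}$.

(b) There is an admissible semigroup for $\omega$.

(c) $E_{\omega}$ is implemented by a common extension of $\alpha$ and $\beta$.

(d) $\omega$ is the coupling of a causal joining of $\mathbf{A}$ and
$\mathbf{B}$.

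\noindent If time is discrete, or $A$ and $B$ are finite dimensional, we can
take $K=H_{\omega}$ in (b) and $C=C_{H_{\omega}}\oplus A$ in (c).
\end{theorem}

\begin{proof}
Theorems \ref{DSthm} and \ref{semi} show that (a) implies (b), and Proposition
\ref{ext} that (b) implies (c). They also give the last statement.

Assume (c). Let $(\tilde{C},\theta,p)$ be the minimal dilation of $\gamma$,
and put $\Psi(x)=\Phi(pxp)$. Then $\Psi:\tilde{C}\rightarrow B$ is a
compression with $\Psi\circ\theta_{t}=\beta_{t}\circ\Psi$. Let
$L=\tilde{C}\otimes_{\Psi}G_{\nu}$ be its Stinespring space, and
$\Omega=1\otimes\Lambda_{\nu}$. The algebras $\tilde{C}$ and $B'$ act normally
on the two factors of $L$, and
\begin{equation}
\langle\Omega,xb'\Omega\rangle
=\langle\Lambda_{\nu},\Psi(x)b'\Lambda_{\nu}\rangle. \label{L}
\end{equation}
If $\hat{b}$ is the element corresponding to $b\in B$ in the corner which
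defines $\Psi$, then $x\otimes b\Lambda_{\nu}=x\hat{b}\Omega$. So $\Omega$ is
cyclic for $\tilde{C}$. The state $\nu\circ\Psi$ is invariant under $\theta$,
and hence
\[
S_{t}x\Omega:=\theta_{t}(x)\Omega
\]
defines a weakly, and therefore strongly, continuous semigroup of isometries
on $L$. It satisfies $S_{t}x=\theta_{t}(x)S_{t}$. By Eqs. (\ref{L}) and
(\ref{dual}),
\[
\langle S_{t}x\Omega,b'S_{t}y\Omega\rangle
=\langle\Lambda_{\nu},\beta_{t}(\Psi(x^{\ast}y))b'\Lambda_{\nu}\rangle
=\langle x\Omega,\beta_{t}'(b')y\Omega\rangle,
\]
that is, $S_{t}^{\ast}b'S_{t}=\beta_{t}'(b')$ on $L$.

Let $W$ be the minimal unitary extension of $S$; see \cite[Chapter I]{SF}. It
acts on the closure $\mathcal{H}$ of the increasing union of the spaces
$W_{-t}L$, $t\in\T$, and it fixes $\Omega$. Since
$S_{t}x=\theta_{t}(x)S_{t}$, the formula
\[
\sigma(x)W_{-t}h:=W_{-t}\theta_{t}(x)h\qquad(h\in L,\ t\in\T)
\]
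consistently defines a normal representation $\sigma$ of $\tilde{C}$ on
$\mathcal{H}$. It extends the one on $L$, and
$W_{t}\sigma(x)W_{t}^{\ast}=\sigma(\theta_{t}(x))$ for $t\in\T$. With $P_{L}$
the projection onto $L$, set
\[
j(a)=\sigma(\Pi(a))\quad\text{and}\quad k(b')=b'P_{L}.
\]
For $t\in\T$ we have
\begin{align*}
j(1)j_{t}(a)j(1)&=\sigma(\gamma_{t}(\Pi(a)))=j(\alpha_{t}(a)),\\
k(1)k_{-t}(b')k(1)&=S_{t}^{\ast}b'S_{t}P_{L}=k(\beta_{t}'(b')),
\end{align*}
which is (i) in Definition \ref{cj}. For $t\geq0$ the algebra $j_{t}(A)$ lies
in $\sigma(\tilde{C})$, which commutes with $k(B')$. Conjugating by $W_{s}$
gives (ii). By Eq. (\ref{L}),
$\langle\Omega,j(a)k(b')\Omega\rangle=\omega(a\otimes b')$. In particular
$j(1)\Omega=k(1)\Omega=\Omega$, and (iii) holds. This proves (d).

Assume (d). The projection $j(1)$ commutes with $k(B')$, the projection $k(1)$
commutes with $j(A)$, and both fix $\Omega$. So (i) and the invariance of
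$\Omega$ give
\[
\omega(\alpha_{t}(a)\otimes b')=\langle\Omega,j_{t}(a)k(b')\Omega\rangle
=\langle\Omega,j(a)k_{-t}(b')\Omega\rangle=\omega(a\otimes\beta_{t}'(b')),
\]
which is (a).
\end{proof}

\begin{remark}
Theorem 4.1 of \cite{DS} also has a Hilbert space form. It states that the
projection of $\overline{A\Omega}$ into $\overline{B'\Omega}$ intertwines the
contractions which represent $\alpha_{t}$ and $\beta_{t}$ on these spaces.
Condition (b) strengthens this in the same way that (c) strengthens the
relation $E_{\omega}\circ\alpha_{t}=\beta_{t}\circ E_{\omega}$. Indeed, for
systems we may replace $e^{t}$ by $1$ in the derivation of (\ref{est}). With
$x=\Omega$ this gives
\[
T_{t}a\Omega=\alpha_{t}(a)\Omega\quad\text{and}\quad
T_{t}^{\ast}b'\Omega=\beta_{t}'(b')\Omega.
\]
So the two contraction semigroups are a restriction and a compression of the
single contraction semigroup $T$.
\end{remark}

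\section{Balance and minimal dilations}\label{secLift}

The dilations in Theorem \ref{main} depend on $\omega$. Here we ask whether
one can instead use the minimal dilations $(\tilde{A},\tilde{\alpha},p)$ of
$\alpha$ and $(\tilde{B},\tilde{\beta},r)$ of $\beta$.

\begin{definition}
A \emph{lift} of $E_{\omega}$ is a u.c.p. map
$\tilde{E}:\tilde{A}\rightarrow\tilde{B}$ such that
$\tilde{E}\circ\tilde{\alpha}_{t}=\tilde{\beta}_{t}\circ\tilde{E}$ and
$r\tilde{E}(x)r=E_{\omega}(pxp)$ for all $t$ and $x$.
\end{definition}

Recall that a von Neumann algebra on a Hilbert space $H$ is injective exactly
when it is the range of a conditional expectation on $B(H)$. It is
\emph{atomic}, i.e. a direct sum of type I factors, exactly when the
expectation can be chosen normal \cite{To}. Each of these properties holds for
$\tilde{A}$ when it holds for $A$, because $p$ has central support $1$.

\begin{proposition}
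\label{parrott}Let $D\subset M$ and $N$ be von Neumann algebras, with $D$ and
$M$ having the same unit, and let $e\in N$ be a projection. Let
$\phi:D\rightarrow N$ and $\psi:M\rightarrow eNe$ be u.c.p. maps with
$e\phi(d)e=\psi(d)$ for $d\in D$. If $D$ or $N$ is injective, then $\phi$ has
a u.c.p. extension $\phi_{1}:M\rightarrow N$ with $e\phi_{1}(\cdot)e=\psi$. If
$D$ is atomic and $\phi$ and $\psi$ are normal, $\phi_{1}$ can be chosen
normal.
\end{proposition}

\begin{proof}
Let $N$ act on $H$. The Stinespring spaces $D\otimes_{\phi}H$ and
$M\otimes_{\psi}eH$ carry commuting actions of $D$ and $N'$. The assignment
$d\otimes h\mapsto d\otimes h$, for $d\in D$ and $h\in eH$, is isometric.
Extended by zero, it gives a partial isometry $w$ from the first space to the
second which intertwines both actions. With $vh=1\otimes h$, set
\[
\chi(x)=v^{\ast}w^{\ast}(x\otimes1)wv\qquad(x\in M).
\]
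This operator commutes with $N'$, so $\chi:M\rightarrow N$ is completely
positive. It satisfies $e\chi(\cdot)e=\psi$ and $\chi|_{D}\leq\phi$, and it is
normal if $\psi$ is. By injectivity, $\phi-\chi|_{D}$ extends to a completely
positive map $\delta:M\rightarrow N$. In the atomic case we obtain a normal
$\delta$ by composing with a normal conditional expectation onto $D$. As
$e\delta(1)e=0$, we have $e\delta(\cdot)e=0$. Take $\phi_{1}=\chi+\delta$.
\end{proof}

\begin{theorem}
\label{lift}(a) If $A$ or $B$ is injective, then $\mathbf{A}\omega\mathbf{B}$
if and only if $E_{\omega}$ has a lift.

(b) If time is discrete, $A$ is atomic and $\mathbf{A}\omega\mathbf{B}$, then
$E_{\omega}$ has a normal lift.

(c) For every von Neumann algebra $A$ with a faithful normal state $\mu$,
there are discrete time systems $\mathbf{A}=(A,\alpha,\mu)$ and $\mathbf{B}$
with $\mathbf{A}\omega\mathbf{B}$, such that $E_{\omega}$ has a lift only if
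$A$ is injective, and a normal lift only if $A$ is atomic.
\end{theorem}

\begin{proof}
(a) Compressing $\tilde{E}(\tilde{\alpha}_{t}(a))=\tilde{\beta}_{t}(\tilde
{E}(a))$ by $r$ shows that a lift implies balance.

Assume $\mathbf{A}\omega\mathbf{B}$ and put $\Psi_{0}=E_{\omega}(p\cdot p)$,
so that
\begin{equation}
\Psi_{0}\circ\tilde{\alpha}_{t}=\beta_{t}\circ\Psi_{0}. \label{psi0}
\end{equation}
Each $\tilde{\alpha}_{t}$ is one-to-one. Indeed, if it annihilates a central
projection $z$, then $\mu(pzp)=\mu(p\tilde{\alpha}_{t}(z)p)=0$, so $zp=0$ and
$z=0$. Let $\mathcal{C}$ be the set of u.c.p. maps
$\Psi:\tilde{A}\rightarrow\tilde{B}$ with $r\Psi(\cdot)r=\Psi_{0}$. It is
convex, compact for pointwise $\sigma$-weak convergence, and contains
$\Psi_{0}+\mu(p\cdot p)(1-r)$.

Given $\Psi\in\mathcal{C}$ and $t\in\T$, apply Proposition \ref{parrott} to
$D=\tilde{\alpha}_{t}(\tilde{A})$, $e=r$, $\psi=\Psi_{0}$ and
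$\phi=\tilde{\beta}_{t}\circ\Psi\circ\tilde{\alpha}_{t}^{-1}$. Its hypothesis
holds by Eq. (\ref{psi0}). We obtain $\hat{\Psi}\in\mathcal{C}$ with
$\hat{\Psi}\circ\tilde{\alpha}_{t}=\tilde{\beta}_{t}\circ\Psi$. Working down
from the largest element of a finite set $F\subset\T$, we thus find maps
$\Psi^{t}\in\mathcal{C}$, $t\in F$, with
\[
\Psi^{s}\circ\tilde{\alpha}_{t-s}=\tilde{\beta}_{t-s}\circ\Psi^{t}
\qquad(s\leq t).
\]
These conditions are closed, since $\tilde{\beta}$ consists of normal maps. By
compactness there is such a family indexed by all of $\T$. Its average
$\tilde{E}$ with respect to an invariant mean on the discrete abelian
semigroup $\T$ lies in $\mathcal{C}$. Averaging
$\Psi^{s}\circ\tilde{\alpha}_{t}=\tilde{\beta}_{t}\circ\Psi^{s+t}$ over $s$
shows that $\tilde{E}$ is a lift.

(b) We follow the pattern of Parrott's proof of the commutant lifting theorem
\cite{Pa}. Put $r_{n}=\tilde{\beta}_{n}(r)$. Starting from $\Psi_{0}$,
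Proposition \ref{parrott} inductively gives normal u.c.p. maps
$\Psi_{n}:\tilde{A}\rightarrow r_{n}\tilde{B}r_{n}$ with
\[
\Psi_{n+1}\circ\tilde{\alpha}_{1}=\tilde{\beta}_{1}\circ\Psi_{n}
\quad\text{and}\quad r_{n}\Psi_{n+1}(\cdot)r_{n}=\Psi_{n}.
\]
The hypothesis needed is
$r_{n}\tilde{\beta}_{1}(\Psi_{n}(x))r_{n}=\Psi_{n}(\tilde{\alpha}_{1}(x))$.
For $n=0$ this is Eq. (\ref{psi0}), and for $n\geq1$ both sides equal
$\tilde{\beta}_{1}(\Psi_{n-1}(x))$. Since $r_{n}$ increases to $1$, the maps
$\Psi_{n}$ converge pointwise $\sigma$-weakly to a lift $\tilde{E}$. It is
normal, because every $r_{n}\tilde{E}(\cdot)r_{n}=\Psi_{n}$ is.

(c) Let $\alpha_{1}=\mu(\cdot)1$ and $B=M_{2}(A)$, and define
\begin{gather*}
\nu(x)=\tfrac{1}{2}(\mu(x_{11})+\mu(x_{22})),\qquad
\beta_{1}(x)=\tfrac{1}{2}(x_{11}+\mu(x_{22})1)\otimes1_{2},\\
E(a)=\diag(\mu(a)1,a).
\end{gather*}
Then $\nu\circ\beta_{1}=\nu$, $\nu\circ E=\mu$ and
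$E\circ\alpha_{1}=\mu(\cdot)1=\beta_{1}\circ E$. So $E=E_{\omega}$ with
$\mathbf{A}\omega\mathbf{B}$. Suppose $\tilde{E}$ is a lift. With the matrix
unit $b=e_{21}\in B$, define a completely positive map
\[
\Theta:\tilde{A}\rightarrow A:x\mapsto
2\big[r\tilde{\beta}_{1}(b^{\ast})\tilde{E}(x)\tilde{\beta}_{1}(b)r\big]_{11}.
\]
For $a\in A$ we have
$\Theta(\tilde{\alpha}_{1}(a))=2[\beta_{1}(b^{\ast}E(a)b)]_{11}=a$.

By Theorem \ref{dil}, the assignment
$\tilde{\alpha}_{1}(a)h\mapsto a\Lambda_{\mu}\otimes h$ identifies
$p_{1}\tilde{H}$ with $G_{\mu}\otimes H$. It turns $\tilde{\alpha}_{1}(a)$
into $a\otimes1$, and $p$ into
$|\Lambda_{\mu}\rangle\langle\Lambda_{\mu}|\otimes1$. These operators generate
$B(G_{\mu})\otimes1$, which therefore lies in $p_{1}\tilde{A}p_{1}$. So
$y\mapsto\Theta(y\otimes1)$ is a conditional expectation of $B(G_{\mu})$ onto
$A$, and it is normal if $\tilde{E}$ is.
\end{proof}

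\section{Examples}\label{secEx}

We give three examples, each of which excludes a stronger form of one of the
preceding results.

\subsection{The minimal Stinespring algebra}\label{exMin}

The simplest conceivable form of Theorem \ref{main}(c) would have
$C=C_{H_{\omega}}$ and $\Pi=\pi$. This is false in both discrete and
continuous time, even for type I algebras and bounded generators.

Let $B=L^{\infty}[0,1]$, with $\nu$ the Lebesgue integral, and let
$A=B\oplus M_{2}(B)$. Define
\[
E(f,x)=\tfrac{1}{3}(\nu(f)1+\nu(x_{11})1+x_{22}),\qquad
D(f,x)=(0,(f-\nu(f)1)e_{11}),
\]
and $\mu=\nu\circ E$. The map $\phi=\mu(\cdot)1+\frac{1}{3}D$ is u.c.p., since
\[
3\phi(f,x)=(\nu(x_{11})+\nu(x_{22}))1+\big(\nu(f)1,\diag(f,\nu(f)1)\big).
\]
We have $D^{2}=0$, $D(1)=0$ and $E\circ D=0$. Hence
\[
\alpha_{t}:=e^{t(\phi-\id)}
=e^{-t}\id+(1-e^{-t})\mu(\cdot)1+\tfrac{1}{3}te^{-t}D
\]
and $\beta_{t}:=e^{-t}\id+(1-e^{-t})\nu(\cdot)1$ define systems intertwined by
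$E$. They are thus in balance with respect to the coupling $\omega$ given by
$E$.

Suppose that $\gamma_{1}$ is a normal u.c.p. map on $C_{H_{\omega}}$ with
$\gamma_{1}\circ\pi=\pi\circ\alpha_{1}$. Since
$\omega((f,0)\otimes b')=\frac{1}{3}\nu(f)\nu'(b')$, the range of $\pi(1,0)$
is $L^{2}[0,1]\otimes G_{\nu}$. Here $\pi(f,0)=f\otimes1$, and $B'$ acts on
the second factor. So $C_{H_{\omega}}$ contains $B(L^{2}[0,1])\otimes1$. With
$v=\pi(0,e_{12})$ and $\Phi_{0}$ as in Section \ref{secSt}, we obtain a normal
completely positive contraction
\[
\Theta:B(L^{2}[0,1])\rightarrow B:y\mapsto
\Phi_{0}(v^{\ast}\gamma_{1}(y\otimes1)v).
\]
For $f_{n}(s)=e^{2\pi ins}$, $n\geq1$, the formula for $\alpha_{1}$ gives
$\Theta(f_{n})=f_{n}/(9e)$.

Let $P$ be a finite rank projection, and write
$f_{n}=Pf_{n}P+(1-P)f_{n}+Pf_{n}(1-P)$. The first term tends to $0$ in norm.
As $B$ is abelian, $|\Theta(y)|^{2}$ is bounded by both $\Theta(y^{\ast}y)$
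and $\Theta(yy^{\ast})$. Applying this to the other two terms gives
\[
\frac{1}{9e}=\limsup_{n}\|\Theta(f_{n})\|_{2}\leq2\nu(\Theta(1-P))^{1/2}.
\]
By normality the right side tends to $0$ as $P$ increases to $1$, a
contradiction.

\subsection{Commutation at all times}

The restriction $s\leq t$ in Definition \ref{cj}(ii) cannot be dropped. Let
$\mu$ be a trace. Like every system, $\mathbf{A}$ is in balance with itself
with respect to the diagonal coupling
$a\otimes a'\mapsto\langle\Lambda_{\mu},aa'\Lambda_{\mu}\rangle$. Suppose this
is the coupling of a causal joining in which $j_{t}(A)$ and $k_{s}(A')$
commute for all $s$ and $t$.

For $a\in A$ let $a'\in A'$ be right multiplication by $a$. Then
\[
\|j_{t}(a)\Omega-k_{t}(a')\Omega\|=\|a\Lambda_{\mu}-a'\Lambda_{\mu}\|=0,
\]
and likewise for the adjoints. Let $N$ be the von Neumann algebra generated by
all the $j_{t}(A)$, with the state
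$\tau=\langle\Omega,(\cdot)\Omega\rangle$. For $x\in N$,
\[
\tau(xj_{t}(a))=\langle\Omega,xk_{t}(a')\Omega\rangle
=\langle k_{t}(a')^{\ast}\Omega,x\Omega\rangle=\tau(j_{t}(a)x).
\]
So $\tau$ is a trace, and its support $z$ is central. The maps $zj$ and
$zj_{t}$ are unital trace preserving embeddings of $A$ into $zN$, and
$\tau(j(b)j_{t}(a))=\mu(b\alpha_{t}(a))$ for $a,b\in A$ and $t\in\T$. This
says that $\alpha_{t}$ is factorizable. However, Haagerup and Musat
\cite[Section 3]{HM} constructed a trace preserving QMS on
$M_{4}(\mathbb{C})$ which is not factorizable at any sufficiently small
$t>0$. This excludes commutation at all times, in continuous and in discrete
time.

\subsection{Normal lifts in continuous time}\label{exNormal}

Theorem \ref{lift}(b) fails in continuous time, even if both algebras are
atomic. We take $A=\ell^{\infty}(\{0,1,2,\ldots\})$ and $B=B(\mathfrak{H})$,
with $B$ acting on $\mathfrak{H}=L^{2}(0,\infty)$.

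Let $(P_{t})$ be the transition semigroup of the chain which jumps from
$n\geq1$ to $n-1$ at rate $2^{n}$ and is absorbed at $0$. With independent
exponential times $\tau_{n}$ of rate $2^{n}$, this chain started from infinity
is
\[
Z_{z}=\min\Big\{n\geq0:\sum_{l>n}\tau_{l}\leq z\Big\},\qquad z>0.
\]
Let $E(f)\in B$ be multiplication by $z\mapsto\mathbb{E}f(Z_{z})$. Write
$s_{t}$ for the right shift on $\mathfrak{H}$, and
$\sigma_{t}(b)=s_{t}^{\ast}bs_{t}$. The Markov property gives
$E\circ P_{t}=\sigma_{t}\circ E$. Choose a faithful normal state $\nu_{0}$ on
$B$, put $\mu_{0}=\nu_{0}\circ E$, and define QMSs
\begin{align*}
\alpha_{t}(f)&=e^{-t}P_{t}f+\int_{0}^{t}e^{-v}\mu_{0}(P_{v}f)\,dv\cdot1,\\
\beta_{t}(b)&=e^{-t}\sigma_{t}(b)
+\int_{0}^{t}e^{-v}\nu_{0}(\sigma_{v}(b))\,dv\cdot1.
\end{align*}
They are intertwined by $E$, and they preserve the faithful normal states
$\mu=\nu\circ E$ and
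$\nu=\int_{0}^{\infty}e^{-v}\nu_{0}\circ\sigma_{v}\,dv$. So we have two
systems in balance, with $E_{\omega}=E$. Let $\tilde{E}$ be any lift of $E$.
We show that it is not normal.

The semigroup $\alpha$ belongs to the stationary chain $X$ which moves
according to $P_{t}$ and is restarted with law $\mu_{0}$ at the times of a
Poisson process. Its paths are bounded on $[0,1]$. Represent $A$ on
$L^{2}(\mu)$. By the Markov property, sending the vector (\ref{words}) to
$a_{1}(X_{t_{1}})\cdots a_{n}(X_{t_{n}})h(X_{0})$ embeds $\tilde{H}$
isometrically into $L^{2}$ of the path space. Let $\chi_{m}\in A$ be the
indicator function of $\{n\geq m\}$, for $m\geq1$, and put
\[
Q_{m}=\bigvee_{t\in\mathbb{Q}\cap[0,1]}\tilde{\alpha}_{t}(\chi_{m})
\in\tilde{A}.
\]
The range of $Q_{m}$ consists of functions which vanish outside the event
$\{\sup_{t\leq1}X_{t}\geq m\}$. Hence $Q_{m}$ decreases to $0$. It suffices to
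find $Y\neq0$ with $\tilde{E}(Q_{m})Y=Y$ for all $m$.

Fix a unit vector $h\in\mathfrak{H}$ supported in $[1,\infty)$. For
$g\in\mathfrak{H}$ supported in $[0,1]$, put
\[
y_{t}(g)=\tilde{\beta}_{t}(|g\rangle\langle s_{t}h|)h,\qquad
d(g)=\int_{0}^{\infty}\|s_{v}^{\ast}g\|\,dv.
\]
For two such functions $f,g$ and $u\leq t$,
\[
\langle y_{u}(f),y_{t}(g)\rangle=\big\langle h,\beta_{u}\big(
|s_{u}h\rangle\langle f|\,\beta_{t-u}(|g\rangle\langle s_{t}h|)\big)
h\big\rangle.
\]
Here $\beta_{t-u}(|g\rangle\langle s_{t}h|)
=e^{u-t}|s_{t-u}^{\ast}g\rangle\langle s_{u}h|+c1$ with $|c|\leq d(g)$.
Since $f\perp s_{u}h$, we also have
$|\langle h,\beta_{u}(|s_{u}h\rangle\langle f|)h\rangle|\leq d(f)$. Therefore
\begin{equation}
\big|\langle y_{u}(f),y_{t}(g)\rangle
-\kappa_{u}e^{u-t}\langle s_{t-u}f,g\rangle\big|\leq d(f)d(g), \label{ip}
\end{equation}
where $\kappa_{u}=\langle h,\beta_{u}(|s_{u}h\rangle\langle s_{u}h|)h\rangle$
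lies in $[e^{-u},1]$.

Let $g_{n}$ be the indicator function of $[0,1/n]$, so that
$d(g_{n})\leq n^{-3/2}$, and put $Y_{n}=\sum_{i=1}^{n}y_{i/n}(g_{n})$. By
(\ref{ip}),
\[
\|Y_{n}\|^{2}\leq2\quad\text{and}\quad
\re\langle Y_{n},y_{1}(g_{1})\rangle\geq e^{-1}-n^{-1/2}.
\]
So a subsequence of $(Y_{n})$ converges weakly to some $Y\neq0$.

Now put $F_{m}=\tilde{E}(1-Q_{m})\geq0$. For rational $t\in[0,1]$ we have
$F_{m}\leq\tilde{\beta}_{t}(\tilde{E}(1-\chi_{m}))$. As $Z_{z}<m$ forces
$\tau_{m}\leq z$ and $\tau_{m+1}\leq z$, it follows that
\[
\langle y_{t}(g_{n}),F_{m}y_{t}(g_{n})\rangle
\leq\langle g_{n},E(p-\chi_{m})g_{n}\rangle
=\int_{0}^{1/n}\mathbb{P}(Z_{z}<m)\,dz\leq\frac{2^{2m+1}}{n^{3}}.
\]
Thus $\|F_{m}^{1/2}Y_{n}\|\leq2^{m+1}n^{-1/2}$, and $F_{m}Y=0$ for every $m$.
This is what we needed.

\section{Further work}

In continuous time and infinite dimensions, the bimodule $K$ constructed in
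Theorem \ref{semi} may be larger than $H_{\omega}$. We have not been able to
decide whether $K=H_{\omega}$ is always possible. If it were, the common
extension could always be taken on $C_{H_{\omega}}\oplus A$. Subsection
\ref{exMin} shows only that $C_{H_{\omega}}$ by itself does not suffice.

In discrete time, Theorem \ref{lift} determines the algebras $A$ for which
lifts, or normal lifts, always exist. In continuous time we know that
injectivity suffices for lifts, and from Subsection \ref{exNormal} that
atomicity does not suffice for normal ones. We do not have the exact
conditions. In particular, we do not know whether a normal lift always exists
when $A$ is finite dimensional and $B$ is arbitrary.

\begin{thebibliography}{99}

\bibitem{AC} L. Accardi and C. Cecchini, Conditional expectations in von
Neumann algebras and a theorem of Takesaki, J. Funct. Anal. 45 (1982),
245--273.

\bibitem{BCM} J. P. Bannon, J. Cameron and K. Mukherjee, On noncommutative
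joinings, Int. Math. Res. Not. IMRN 2018, 4734--4779.

\bibitem{B} B. V. R. Bhat, An index theory for quantum dynamical semigroups,
Trans. Amer. Math. Soc. 348 (1996), 561--583.

\bibitem{BP} B. V. R. Bhat and K. R. Parthasarathy, Kolmogorov's existence
theorem for Markov processes in C*-algebras, Proc. Indian Acad. Sci. Math.
Sci. 104 (1994), 253--262.

\bibitem{BS} B. V. R. Bhat and M. Skeide, Tensor product systems of Hilbert
modules and dilations of completely positive semigroups, Infin. Dimens. Anal.
Quantum Probab. Relat. Top. 3 (2000), 519--575.

\bibitem{BPS} B. Budway, S. Pal and M. Shkolnikov, Intertwining diffusions and
wave equations, arXiv:1306.0857.

\bibitem{DF} P. Diaconis and J. A. Fill, Strong stationary times via a new
form of duality, Ann. Probab. 18 (1990), 1483--1522.

\bibitem{D} R. Duvenhage, Joinings of W*-dynamical systems, J. Math. Anal.
Appl. 343 (2008), 175--181.

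\bibitem{DSS} R. Duvenhage, S. Skosana and M. Snyman, Extending quantum
detailed balance through optimal transport, arXiv:2206.15287.

\bibitem{DS} R. Duvenhage and M. Snyman, Balance between quantum Markov
semigroups, Ann. Henri Poincar\'{e} 19 (2018), 1747--1786, arXiv:1708.01109.

\bibitem{F} J. A. Fill, Strong stationary duality for continuous-time Markov
chains. Part I: Theory, J. Theoret. Probab. 5 (1992), 45--70.

\bibitem{GS} R. Gohm and M. Skeide, Constructing extensions of CP-maps via
tensor dilations with the help of von Neumann modules, arXiv:math/0311110.

\bibitem{HM} U. Haagerup and M. Musat, Factorization and dilation problems for
completely positive maps on von Neumann algebras, Comm. Math. Phys. 303
(2011), 555--594.

\bibitem{KS} B. K\"{u}mmerer and K. Schwieger, Diagonal couplings of quantum
Markov chains, arXiv:1402.2448.

\bibitem{MSh} D. Markiewicz and O. M. Shalit, Continuity of CP-semigroups in
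the point-strong operator topology, J. Operator Theory 64 (2010), 149--154.

\bibitem{MS} P. S. Muhly and B. Solel, Quantum Markov processes
(correspondences and dilations), Internat. J. Math. 13 (2002), 863--906.

\bibitem{Pa} S. Parrott, On a quotient norm and the Sz.-Nagy--Foia\c{s}
lifting theorem, J. Funct. Anal. 30 (1978), 311--328.

\bibitem{Pr} B. Prunaru, Lifting fixed points of completely positive
semigroups, arXiv:1106.2521.

\bibitem{Pt} M. Ptak, Unitary dilations of multi-parameter semigroups of
operators, Ann. Polon. Math. 45 (1985), 237--243.

\bibitem{RP} L. C. G. Rogers and J. W. Pitman, Markov functions, Ann. Probab.
9 (1981), 573--582.

\bibitem{So} B. Solel, Representations of product systems over semigroups and
dilations of commuting CP maps, J. Funct. Anal. 235 (2006), 593--618.

\bibitem{SF} B. Sz.-Nagy and C. Foia\c{s}, Harmonic analysis of operators on
Hilbert space, North-Holland, Amsterdam, 1970.

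\bibitem{T} M. Takesaki, Theory of operator algebras I, Springer, New York,
1979.

\bibitem{To} J. Tomiyama, On the projection of norm one in W*-algebras III,
T\^{o}hoku Math. J. 11 (1959), 125--129.

\end{thebibliography}

\end{document}
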